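\documentclass{amsart}
\usepackage{amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}
\title[Stationary phase]{The method of stationary phase with an explicit error term}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the method of stationary phase has an explicit error term, uniform in all parameters, whenever the derivative of the phase belongs to the Laguerre--P\'olya class. The contribution of a simple stationary point equals its leading term times a Stieltjes transform of a probability measure. Hence the error never exceeds the first neglected term, and the Pad\'e approximants of the expansion converge to the exact value. In particular, if the stationary points $x_j$ of a real polynomial $\phi$, $\deg\phi\ge2$, are all real and simple, then
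$$\left|\int_{-\infty}^\infty e^{i\phi(x)}dx\right|\le\sum_j\sqrt{\frac{2\pi}{|\phi''(x_j)|}}\,,$$
and the constant is best possible. We obtain a similar representation, with error bounds of all orders, for the uniform expansion in which any number of stationary points may coalesce with each other and with the endpoints.
\end{abstract}

\maketitle

\section{Introduction}
Facts about special functions for which no source is given are taken from \cite{nist}. As in \cite{kras}, the letters $\theta,\theta_1,\dots$ stand for numbers of modulus at most one; here they may be complex. Throughout, $\lambda>0$.

An asymptotic formula for a function of several parameters is most useful when its error term can be written down and holds for all their values. Krasikov \cite{kras} obtained such formulas for the Bessel and Airy functions. One of his starting points was the following inequality.

\begin{theorem}[\cite{kras}]
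\label{thkras}
For $\nu>\frac12$ and $x\ge0$,
$$\left|x^2-\nu^2+\tfrac14\right|^{1/4}|J_\nu(x)|<\sqrt{2/\pi}\,.$$
\end{theorem}

For $x>\nu$ the integral representing $J_\nu(x)$ has two stationary points, each giving a wave of amplitude $(2\pi)^{-1/2}(x^2-\nu^2)^{-1/4}$. Apart from the shift by $\frac14$, the theorem says that the integral never exceeds the sum of these amplitudes. Its proof uses Sonin's function, and so requires a differential equation of the second order. For the Pearcey integral the equation is already of the third order, and for a general integral $\int e^{i\lambda\phi(x)}dx$ there may be none.

For integrals, the known general error bounds are much less explicit. Those of Olver \cite{olver} involve total variations of auxiliary functions. Those of Boyd \cite{boyd}, and the sharper ones of Bennett, Howls, Nemes and Olde Daalhuis \cite{bhno}, rest on the exact remainder of Berry and Howls \cite{bh} and involve integrals along contours through the adjacent saddles. These quantities have to be estimated anew for each phase. In particular cases the remainder has a positive kernel and can be compared with the first neglected term. For Debye's expansion of the Bessel functions this is done in \cite{nemes}, which continues earlier work of Meijer and is the closest predecessor of our results.

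When stationary points coalesce one uses the uniform expansions of Chester, Friedman and Ursell \cite{cfu}, Bleistein \cite{ble} and Ursell \cite{urs}. For two points, Olde Daalhuis and Temme \cite{odt} represented the remainder by a Cauchy integral, and Shi and Wong \cite{sw} derived in this way a computable bound for $K_{i\nu}$. The lack of general error bounds, even for one stationary point near an endpoint, is pointed out in \cite{fsf}.

We give such bounds for every real entire phase with $\phi'\in\mathcal{LP}$. Here $\mathcal{LP}$ is the Laguerre--P\'olya class, consisting of the nonzero locally uniform limits of real polynomials with only real zeros. It contains the real trigonometric polynomials with only real zeros. Thus we cover $J_\nu(x)$ for $x\ge\nu\ge0$, and the Airy, Pearcey, swallowtail and all higher cuspoid integrals in the closed region where all stationary points are real.

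We show that a simple minimum $x_1$ of $\phi$ contributes exactly
\begin{equation}
\label{main}
\sqrt{\frac{2\pi}{\lambda\phi''(x_1)}}\;e^{i\lambda\phi(x_1)+i\pi/4}A(\lambda),\qquad
A(\lambda)=\int_{[0,\infty)}\frac{d\sigma(y)}{1-iy/\lambda}\,,
\end{equation}
where $\sigma$ is a probability measure independent of $\lambda$. Consequently $|A|\le1$, which gives the inequality of the abstract, and for all $N\ge0$ and $\lambda>0$,
\begin{equation}
\label{mainerr}
A(\lambda)=\sum_{n=0}^{N-1}c_n\Big(\frac i\lambda\Big)^n+\theta\,\frac{c_N}{\lambda^N}\,,\qquad
0\le c_N\le\frac{(\frac12)_N}{\Delta^N}\,.
\end{equation}
Here $c_n$ are the usual stationary phase coefficients, and $\Delta$ is the smaller of the two gaps between $\phi(x_1)$ and the values of $\phi$ at the neighbouring stationary points. For a cluster of $m$ stationary points we prove in Theorem \ref{thtrans} that the coefficient functions of the uniform expansion have a similar form. Their remainders are at most $N!/(\lambda\Delta)^N$ times an explicit multiple of a leading coefficient, whatever the value of $m$ and the degree of $\phi$. Nonreal stationary points are not treated, and Remark \ref{remfail} shows that (\ref{main}) can fail in their presence.

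The main tool is that, for these phases, the change of variable of \cite{cfu,urs} is a Pick function. The underlying conformal maps go back to MacLane \cite{mac}, and the Pick property of inverse branches is familiar in one-dimensional dynamics under the name of the Epstein class \cite{eps,dms}. We also use the rational kernels of \cite{odt}.

Section \ref{secprel} constructs the change of variable. In Section \ref{secup} we prove (\ref{main}) and the resulting upper bounds. Isolated and coalescing stationary points are the subjects of Sections \ref{secosc} and \ref{sectran}. In Section \ref{secsharp} we turn the expansion into a convergent sequence of approximations.

\section{Preliminaries}
\label{secprel}
Near a simple minimum one substitutes $x=z(u)$, where $\phi(z(u))=\phi(x_1)+u^2/2$. The whole difficulty then lies in the new amplitude $z'(u)$, which is known only implicitly. We will show that it is a positive combination of the fractions $1/(1-uw)$ with real $w$, so that it suffices to study one such fraction. The same is true for any number of stationary points.

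Let $\HH$ be the upper half-plane. A Pick function is an analytic map of $\HH$ into itself; see \cite{don} for its Nevanlinna representation.

\begin{lemma}
\label{lemlevel}
Let $\phi$ be a nonconstant real polynomial whose derivative has only real zeros. If $z\in\HH$ and $\phi'(z)$ is real, then $\phi'(z)\im\phi(z)>0$.
\end{lemma}
\begin{proof}
This is clear if $\phi$ is linear. Otherwise let $\xi_1,\dots,\xi_M$ be the zeros of $\phi'$, and put $\Theta(z)=\sum\arg(z-\xi_j)$, with arguments in $(0,\pi)$. At the given point $\Theta=l\pi$ for an integer $l$, $0<l<M$. On each horizontal line in $\HH$ the function $\Theta$ decreases from $M\pi$ to $0$, with negative derivative. So the set $\Theta=l\pi$ is a smooth curve $x(y)+iy$, $y>0$, and $x(y)$ stays bounded as $y\to0$. On this curve $\phi'$ is real and of constant sign, and
$$\frac{d}{dy}\im\phi=\im\big(\phi'\cdot(x'(y)+i)\big)=\phi'.$$
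Since $\im\phi\to0$ as $y\to0$, the claim follows.
\end{proof}

From now on $\phi$ is real and entire, and $\phi'\in\mathcal{LP}$. Let $a<b$, where each of $a,b$ is a zero of $\phi'$ or is infinite. Suppose that $\phi'$ has finitely many zeros $x_1\le\dots\le x_m$ in $(a,b)$, counted with multiplicity. We call them a \emph{cluster}, allowing $m=0$. For $m\ge1$ we put
$$\Delta=\min\big(|\phi(a)-\phi(x_1)|,\;|\phi(b)-\phi(x_m)|\big),$$
where $\phi(\pm\infty)$ are limits, possibly infinite. Replacing $\phi$ by $-\phi$ conjugates all our integrals, so we assume that $\phi$ increases immediately to the left of $b$.

\begin{lemma}
\label{lemnormal}
There are an interval $(\alpha,\beta)$, a real polynomial $p$, and a Pick function $z$ analytic in $\Omega=(\CC\setminus\RR)\cup(\alpha,\beta)$, with the following properties. The function $z$ maps $(\alpha,\beta)$ increasingly onto $(a,b)$,
\begin{equation}
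\label{normal}
\phi(z(u))=p(u),\qquad p'(u)=\prod_{j=1}^m(u-u_j),\qquad u_j\in(\alpha,\beta),\quad z(u_j)=x_j,
\end{equation}
and
\begin{equation}
\label{repmu}
z'(u)=\kappa+\int_{t\ge\beta}\frac{d\mu(t)}{t-u}+\int_{t\le\alpha}\frac{d\mu(t)}{u-t}\,,
\end{equation}
where $\kappa\ge0$, $\mu\ge0$ and $\int(1+|t|)^{-1}d\mu(t)<\infty$.
\end{lemma}

For any $u_0\in(\alpha,\beta)$ the substitution $w=1/(t-u_0)$ shows that (\ref{repmu}) is equivalent to
\begin{equation}
\label{reptau}
z'(u_0+u)=z'(u_0)\int\frac{d\tau(w)}{1-uw}\,,
\end{equation}
where $z'(u_0)>0$ and $\tau$ is a probability measure on $[\frac1{\alpha-u_0},\frac1{\beta-u_0}]$. The constant $\kappa$ corresponds to an atom at $w=0$.

\begin{proof}
{\it Case 1: $\phi$ is a polynomial.}
Let $Z=\{z\in\HH:\im\phi(z)=0\}$. By Lemma \ref{lemlevel} we have $\partial_x\im\phi=\im\phi'\ne0$ on $Z$. Further, $y^{-1}\im\phi(x+iy)$ is a polynomial in $x$ whose leading coefficient does not depend on $y$, and it tends to $\phi'(x)$ as $y\to0$. Hence $Z$ consists of finitely many disjoint graphs $x=x(y)$, $0<y<\infty$, each starting at a zero of $\phi'$. The local form of $\phi$ shows that at least one starts at each zero.

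Let $D\subset\HH$ be the domain between the rightmost graph starting at $a$ and the leftmost graph starting at $b$. If $a$ or $b$ is infinite, the corresponding restriction is omitted. Then $D$ is a Jordan domain on the sphere. Let $z$ map $\HH$ conformally onto $D$, with $z(\infty)=\infty$. It extends to a homeomorphism of the closures. Let $(\alpha,\beta)$ be the preimage of $(a,b)$. By reflection $z$ extends univalently to $\Omega$.

The function $p=\phi\circ z$ is real on $\RR$ and tends to infinity at infinity. By reflection it is a real polynomial. Its stationary points in $\Omega$ are the $u_j=z^{-1}(x_j)$, with the same multiplicities. If $t\in\RR\setminus(\alpha,\beta)$, then $D$ does not meet $Z$ near $z(t)$, by the choice of the two graphs. So $\im p\ne0$ in a small upper half-disc about $t$, and therefore $p'(t)\ne0$. Thus $p'$ is a positive multiple of $\prod(u-u_j)$, and a dilation of $u$ gives (\ref{normal}).

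Put $\eta(t)=\im z(t)$ for real $t$. The Nevanlinna representation gives
$$z'(u)=\kappa+\frac1\pi\int_{\RR}\frac{\eta(t)\,dt}{(t-u)^2}\,,\qquad\kappa\ge0,\qquad\int_{\RR}\frac{\eta(t)\,dt}{1+t^2}<\infty .$$
Since the sides of $D$ are graphs over the $y$-axis, $\eta$ decreases for $t<\alpha$, vanishes between $\alpha$ and $\beta$, and increases for $t>\beta$. In particular $\eta(t)=o(|t|)$. Integration by parts gives (\ref{repmu}) with $d\mu=|d\eta|/\pi$.

\noindent
{\it Case 2: $\phi$ is arbitrary.}
Let $\phi_n\to\phi$ locally uniformly, where $\phi_n$ are real polynomials with only real stationary points. By Hurwitz's theorem, for large $n$ the polynomial $\phi_n$ has a cluster of $m$ points tending to $x_1,\dots,x_m$, with $a_n\to a$ and $b_n\to b$. Take $p_n,z_n$ from Case 1, translated so that $z_n(0)=x_0$ for a fixed $x_0\in(a,b)$.

Fix a compact interval $J\subset(a,b)$ with $x_0,\dots,x_m$ in its interior. The polynomials $p_n$ have leading term $u^{m+1}/(m+1)$ and are uniformly bounded on the intervals $z_n^{-1}(J)$. By Chebyshev's theorem on monic polynomials, these intervals have bounded length. They contain $0$ and all zeros of $p_n'$. So, along a subsequence, $p_n\to p$.

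The relation
$$\int_0^u|p'(t)|\,dt=\int_{x_0}^{z(u)}|\phi'(x)|\,dx$$
defines an increasing homeomorphism $z$ of an interval $(\alpha,\beta)$ onto $(a,b)$. The same relation holds for $p_n,z_n,\phi_n$. Hence every compact part of $(\alpha,\beta)$ lies in $(\alpha_n,\beta_n)$ for large $n$, and $z_n\to z$ uniformly on it. This gives (\ref{normal}) on $(\alpha,\beta)$.

Now write $z_n'$ in the form (\ref{reptau}), with $u_0=0$. On a fixed small interval about $0$ we have $z_n'\ge z_n'(0)/2$, so the numbers $z_n'(0)$ are bounded. A subsequence of the measures $z_n'(0)\tau_n$ therefore converges weakly to a measure on $[1/\alpha,1/\beta]$. Then $z_n$ converges locally uniformly in $\Omega$. The limit extends $z$, is nonconstant, and has all the required properties.
\end{proof}

We next define the contribution of a cluster. Let $x$ be real, with $\phi'(x)\ne0$. By Lemma \ref{lemnormal} with $m=0$, applied to $\phi$ or $-\phi$, the local inverse $\psi$ of $\phi$ at $x$ extends to both half-planes, and
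$$\psi'(\phi(x)+v)=\frac1{\phi'(x)}\int\frac{d\tau(w)}{1-vw}$$
for a probability measure $\tau$. So the steepest descent path $\psi(\phi(x)+is)$ exists for all $s\ge0$. The integral of $e^{i\lambda\phi}$ along it is
\begin{equation}
\label{tail}
T(x)=\frac{ie^{i\lambda\phi(x)}}{\lambda\phi'(x)}\int_0^\infty\!\!\int\frac{e^{-s}\,d\tau(w)\,ds}{1-isw/\lambda}=\frac{\theta}{\lambda\phi'(x)}\,.
\end{equation}
If $\phi'$ has no zeros in $[x',x'']$, then $\psi'$ is bounded in the vertical strip over $\phi([x',x''])$, and Cauchy's theorem gives $\int_{x'}^{x''}e^{i\lambda\phi}dx=T(x')-T(x'')$. Hence, for a nonempty cluster, the quantity
\begin{equation}
\label{defW}
W=\int_{x'}^{x''}e^{i\lambda\phi(x)}dx-T(x')+T(x''),\qquad a<x'<x_1,\quad x_m<x''<b,
\end{equation}
does not depend on $x',x''$. We call it the \emph{contribution} of the cluster. Contributions of adjacent clusters add. For a polynomial of degree at least two, $T(x)\to0$ as $x\to\pm\infty$, so the contribution of all stationary points is the improper integral over $\RR$.

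Let $C$ be the contour in the $u$-plane formed by $z^{-1}([x',x''])$ and the two steepest descent paths of $p$ from its ends. These paths are nonreal except for their initial points, so $C\subset\Omega$. The map $z$ sends them to the corresponding paths of $\phi$. Therefore
\begin{equation}
\label{Wu}
W=\int_Ce^{i\lambda p(u)}z'(u)\,du .
\end{equation}

\section{Upper bounds}
\label{secup}
The upper bounds follow from the exact form of the contribution of one point.

\begin{theorem}
\label{threp}
Let $\phi'(x_1)=0$ and $\phi''(x_1)>0$. Then the contribution of $x_1$ is given by {\rm(\ref{main})}, where $\sigma$ is a probability measure independent of $\lambda$, and
\begin{equation}
\label{moments}
c_n:=\int y^n\,d\sigma(y)\le\frac{(\frac12)_n}{\Delta^n}\,,\qquad n\ge0 .
\end{equation}
\end{theorem}
\begin{proof}
Apply Lemma \ref{lemnormal} with $m=1$ and $u_1=0$. Then $p(u)=\phi(x_1)+u^2/2$ and $z'(0)=\phi''(x_1)^{-1/2}$. Since $\min(\alpha^2,\beta^2)=2\Delta$, the measure $\tau$ in (\ref{reptau}), with $u_0=0$, is supported in $2w^2\le1/\Delta$.

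The ends of $C$ are asymptotic to the line $u=e^{i\pi/4}r$, $r\in\RR$, and $|z'(u)|\le z'(0)/|\sin\arg u|$. So we may move $C$ to this line. Averaging over $r$ and $-r$, and then putting $s=\lambda r^2/2$, we get
\begin{align*}
W&=z'(0)\,e^{i\lambda\phi(x_1)+i\pi/4}\int_{\RR}\int\frac{e^{-\lambda r^2/2}}{1-ir^2w^2}\,d\tau(w)\,dr\\
&=\sqrt{\frac{2\pi}{\lambda\phi''(x_1)}}\;e^{i\lambda\phi(x_1)+i\pi/4}\int_0^\infty\!\!\int\frac{d\tau(w)}{1-2isw^2/\lambda}\,\frac{e^{-s}\,ds}{\sqrt{\pi s}}\,.
\end{align*}
Let $\sigma$ be the image of the probability measure $(\pi s)^{-1/2}e^{-s}\,ds\,d\tau(w)$ under the map $y=2sw^2$. Then (\ref{main}) holds, and $c_n=(\frac12)_n\int(2w^2)^n\,d\tau(w)$, which gives (\ref{moments}).
\end{proof}

\begin{theorem}
\label{thup}
Suppose that the zeros $x_j$ of $\phi'$ in $[x',x'']$ are simple and differ from $x',x''$. Then
$$\left|\int_{x'}^{x''}e^{i\lambda\phi(x)}dx\right|\le\sum_j\sqrt{\frac{2\pi}{\lambda|\phi''(x_j)|}}+\frac1{\lambda|\phi'(x')|}+\frac1{\lambda|\phi'(x'')|}\,.$$
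If $\phi$ is a polynomial of degree at least two whose stationary points are all real and simple, then
\begin{equation}
\label{envelope}
\left|\int_{-\infty}^{\infty}e^{i\lambda\phi(x)}dx\right|\le\sum_j\sqrt{\frac{2\pi}{\lambda|\phi''(x_j)|}}\,,
\end{equation}
and the constant is best possible in every degree.
\end{theorem}
\begin{proof}
Since $|1-iy/\lambda|\ge1$, we have $|A|\le1$. Both inequalities now follow from (\ref{tail}), (\ref{defW}) and the additivity of contributions.

For the last claim, choose $\phi$ so that the differences $\phi(x_j)-\phi(x_1)$, $j>1$, are linearly independent over $\mathbb{Q}$. This is possible, since small changes of the lower coefficients move the values $\phi(x_j)$ independently. By Kronecker's theorem there are arbitrarily large $\lambda$ for which the arguments of all the leading terms are arbitrarily close to each other. As $A(\lambda)\to1$, the ratio of the two sides of (\ref{envelope}) has upper limit one.
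\end{proof}

\begin{remark}
\label{remfail}
Theorem \ref{threp} can fail when $\phi'$ has nonreal zeros. For example,
$$\int_{-\infty}^\infty e^{i\lambda(x^2+x^6)}dx=\sqrt{\frac\pi\lambda}\;e^{i\pi/4}\Big(1+\frac{15}{8\lambda^2}+O(\lambda^{-4})\Big).$$
Here $|A|>1$ for large $\lambda$, and $A\ne1$ although $c_1=0$.
\end{remark}

\section{Oscillatory Region}
\label{secosc}
We keep the notation of Theorem \ref{threp}. At a maximum one applies it to $-\phi$, which replaces $e^{i\pi/4}A$ by its conjugate.

\begin{theorem}
\label{thosc}
Formula {\rm(\ref{mainerr})} holds for all $N\ge0$ and $\lambda>0$. Moreover,
\begin{align*}
\re A&=\sum_{n=0}^{N-1}\frac{(-1)^nc_{2n}}{\lambda^{2n}}+|\theta_1|\,\frac{(-1)^Nc_{2N}}{\lambda^{2N}}\,,\\
\im A&=\sum_{n=0}^{N-1}\frac{(-1)^nc_{2n+1}}{\lambda^{2n+1}}+|\theta_2|\,\frac{(-1)^Nc_{2N+1}}{\lambda^{2N+1}}\,.
\end{align*}
The function $|A(\lambda)|$ is positive and nondecreasing, and
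$$1-\frac{2c_2-c_1^2}{\lambda^2}\le|A|^2\le1,\qquad0\le\arg A\le\arctan\frac{c_1}\lambda\,.$$
\end{theorem}
\begin{proof}
The finite geometric series gives
\begin{equation}
\label{geom}
A(\lambda)-\sum_{n=0}^{N-1}c_n\Big(\frac i\lambda\Big)^n=\Big(\frac i\lambda\Big)^N\int\frac{y^N\,d\sigma(y)}{1-iy/\lambda}\,,
\end{equation}
which proves (\ref{mainerr}). Put $k(y)=(1+y^2/\lambda^2)^{-1}$. Then $\re A=\int k\,d\sigma>0$ and $\im A=\lambda^{-1}\int yk\,d\sigma\ge0$. Expanding $k$ in the same way gives the next two formulas. Since $k$ decreases, Chebyshev's integral inequality gives $\im A\le c_1\lambda^{-1}\re A$. Finally,
$$|A|^2=\iint\Big(1+\frac{yy'}{\lambda^2}\Big)k(y)k(y')\,d\sigma(y)\,d\sigma(y')=\iint\frac{yk(y)+y'k(y')}{y+y'}\,d\sigma(y)\,d\sigma(y'),$$
where the last fraction is read as one at $y=y'=0$. This fraction is nondecreasing in $\lambda$, and lies between $1-(y^2-yy'+y'^2)/\lambda^2$ and $1$.
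\end{proof}

By the uniqueness of asymptotic expansions, the moments $c_n$ are the classical coefficients, computed from the derivatives of $\phi$ at the stationary point. In particular, at a minimum or a maximum,
$$c_1=\frac{5\phi'''^{\,2}-3\phi''\phi^{(4)}}{24\,|\phi''|^3}\le\frac1{2\Delta}\,.$$
For $\phi(x)=1-(1+x)e^{-x}$ we have $\Delta=1$ and $c_1=\frac{11}{24}$, so the constant $\frac12$ is close to the best one.

Here is the result for the Pearcey integral, on the whole interior of the cusp.

\begin{corollary}
Let $8X^3+27Y^2<0$, and let $t_1<t_2<t_3$ be the stationary points of $\phi(t)=t^4+Xt^2+Yt$. Then
$$\int_{-\infty}^\infty e^{i\phi(t)}dt=\sum_{j=1}^3\sqrt{\frac{\pi}{|6t_j^2+X|}}\;e^{i\phi(t_j)-(-1)^ji\pi/4}\left(1+\theta_j\,\frac{42t_j^2-3X}{4\,|6t_j^2+X|^3}\right).$$
\end{corollary}

For the Bessel function take $\lambda=1$ and $\phi(t)=\nu t-x\sin t$, where $0\le\nu<x$. The steepest descent paths from $\pm\pi$ are vertical, and Schl\"afli's formula says that $2\pi J_\nu(x)$ is the contribution of the two points $\pm\arccos(\nu/x)$. With $\xi=\sqrt{x^2-\nu^2}-\nu\arccos(\nu/x)$ we get
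$$J_\nu(x)=\sqrt{\frac2\pi}\,(x^2-\nu^2)^{-1/4}\left(\cos\Big(\xi-\frac\pi4\Big)+\theta\,\frac{3x^2+2\nu^2}{24(x^2-\nu^2)^{3/2}}\right).$$
In this case the measure $\sigma$ is known explicitly \cite{nemes}.

\begin{remark}
One may insert an amplitude $h'(x)$, where $h$ is a Pick function which is analytic and real on $(a,b)$. An example is $h'(x)=(x-c)^{-\gamma}$, with $c\le a$ and $0\le\gamma\le2$. Indeed, $h\circ z$ is a Pick function, so its Nevanlinna representation reads
$$h(z(u))=h(x_1)+h'(x_1)z'(0)\int\frac{u\,d\tau(w)}{1-uw}$$
with a probability measure $\tau$ on $[1/\alpha,1/\beta]$. After one integration by parts, the proof of Theorem \ref{threp} applies with an extra factor $2s$ in the last integral. Thus Theorems \ref{threp} and \ref{thosc} hold with the leading term multiplied by $h'(x_1)$ and with $(\frac32)_n$ in place of $(\frac12)_n$.
\end{remark}

\section{Transition Region}
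\label{sectran}
We now consider a cluster of $m\ge1$ points, which may be arbitrarily close or equal. Let $p,z$ be as in Lemma \ref{lemnormal}, so that
\begin{equation}
\label{gaps}
\Delta=\min\big(|p(\alpha)-p(u_1)|,\;|p(\beta)-p(u_m)|\big),\quad\text{and put}\quad d=\min(u_1-\alpha,\;\beta-u_m).
\end{equation}
Let $q_k(u)=\prod_{j\le k}(u-u_j)$ for $0\le k\le m$. Thus $q_0=1$ and $q_m=p'$. The coefficients of the uniform expansion \cite{ble} are defined by repeated division by $p'$:
\begin{equation}
\label{bleistein}
G_0=z',\qquad G_n(u)=\sum_{k=0}^{m-1}a_{nk}\,q_k(u)+a_{nm}(u)\,p'(u),\qquad G_{n+1}=a_{nm}'.
\end{equation}
Here $a_{nk}$ is a constant for $k<m$, and $a_{nm}$ is analytic on $(\alpha,\beta)$. To estimate the remainders we need one property of the outermost inverse branch of $p$.

\begin{lemma}
\label{lemouter}
The inverse $s(v)$ of $p$ on $(u_m,\infty)$ extends analytically to $\CC\setminus(-\infty,v_*]$, where $v_*=p(u_m)$. If $q$ is a nonconstant monic divisor of $p'$, then
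\begin{equation}
\label{stieltjes}
\frac1{q(s(v))}=\int_{w\le v_*}\frac{d\chi(w)}{v-w}\,,\qquad\chi\ge0 .
\end{equation}
The same holds for $q(s)=s-u$, $u\in\RR$, with $v_*=p(\max(u,u_m))$.
\end{lemma}
\begin{proof}
Apply Lemma \ref{lemnormal} to $p$ and the empty cluster in $(u_m,\infty)$. This gives the extension and shows that $s(\HH)\subset\HH$. On $s(\HH)$ we have $\im p>0$, so by Lemma \ref{lemlevel} the derivative $p'$ is never negative there. The sum $\sum\arg(s-u_j)$ is therefore never equal to $\pi$ on this connected set. It is small near $(u_m,\infty)$, and so it is less than $\pi$ throughout.

Thus in both cases $0<\arg q(s(v))<\pi$ for $v\in\HH$. The function $1/q(s(v))$ is analytic off $(-\infty,v_*]$, has negative imaginary part in $\HH$, is positive on $(v_*,\infty)$, and tends to zero at $+\infty$. By the standard characterization of Stieltjes functions \cite[Ch.~7]{ssv}, these properties imply (\ref{stieltjes}).
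\end{proof}

\begin{theorem}
\label{thtrans}
There are real measures $\sigma_0,\dots,\sigma_m$ on $\RR$, independent of $\lambda$, with $\sigma_m$ depending on $u\in(\alpha,\beta)$, such that the functions
$$A_k=\int\frac{d\sigma_k(y)}{1-iy/\lambda}$$
satisfy, for all $\lambda>0$ and $\alpha<u'<u''<\beta$,
\begin{equation}
\label{uniform}
W=\sum_{k=0}^{m-1}A_k\int_{-\infty}^\infty e^{i\lambda p(u)}q_k(u)\,du,
\end{equation}
\begin{equation}
\label{uniformend}
\int_{z(u')}^{z(u'')}e^{i\lambda\phi(x)}dx=\sum_{k=0}^{m-1}A_k\int_{u'}^{u''}e^{i\lambda p(u)}q_k(u)\,du+\frac{e^{i\lambda p(u)}A_m(u)}{i\lambda}\bigg|_{u'}^{u''}.
\end{equation}
We have $\int y^nd\sigma_k=a_{nk}$, and $y^nd\sigma_k\ge0$ whenever $k+n(m+1)$ is even. The remainders $R_{Nk}=A_k-\sum_{n<N}a_{nk}(i/\lambda)^n$, $N\ge0$, satisfy
\begin{align}
|R_{Nk}|&\le\frac{a_{Nk}}{\lambda^N}\,,&&\text{if $k+N(m+1)$ is even,}\label{first}\\
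|R_{Nk}|&\le\frac{N!\,B_k}{(\lambda\Delta)^N}\,,&&\text{if $k<m$,}\label{apriori}
\end{align}
where $B_k=a_{0k}$ for even $k$, and $B_k=a_{0,k-1}/d$ for odd $k$. For $k=m$, {\rm(\ref{apriori})} holds with $(N+1)!$ in place of $N!$, provided $u_1,u_m$ in {\rm(\ref{gaps})} are replaced by $\min(u,u_1)$, $\max(u,u_m)$.
\end{theorem}
\begin{proof}
We first treat one fraction in (\ref{repmu}). Let $\varepsilon=1$ if $t\ge\beta$, and $\varepsilon=-1$ if $t\le\alpha$. Let $s=s_t(v)$ be the solution of $p(s)=p(t)+v$ with $s_t(0)=t$. Put $q_{m+1}(s)=p'(s)(s-u)$ and
$$f=\frac{\varepsilon}{s-u}\,,\qquad r_k=\frac{\varepsilon}{q_{k+1}(s)}\,,\quad0\le k\le m .$$
Among the $r_k$ only $r_m$ depends on $u$. Newton's interpolation formula and the equation $\partial_vs=1/p'(s)$ give
\begin{equation}
\label{algebra}
f=\sum_{k=0}^mr_k\,q_k(u),\qquad\partial_ur_m=-\partial_vf .
\end{equation}

Let $t\ge\beta$ and $k<m$. By Lemma \ref{lemouter}, $r_k(v)$ is a positive combination of fractions
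$$\frac1{v+\delta}=\int_0^\infty e^{-yv}e^{-\delta y}\,dy,\qquad\delta\ge\Delta .$$
The case $t\le\alpha$ reduces to this one on replacing $p(u)$ by $(-1)^{m+1}p(-u)$. In both cases $s_t$ is analytic for $|\re v|<\Delta$, and in this strip
\begin{equation}
\label{laplace}
r_k(v)=\varepsilon^k\int e^{-yv}\,d\rho_{kt}(y),\qquad\int|y|^n\,d\rho_{kt}(y)\le\frac{n!}{\Delta^n|q_{k+1}(t)|}\,,
\end{equation}
where $\rho_{kt}\ge0$ is supported on the half-line $\varepsilon^{m+1}y\ge0$ and has mass $1/|q_{k+1}(t)|$. For $k=m$ and $u\in(\alpha,\beta)$, we apply Lemma \ref{lemouter} to the two factors of $q_{m+1}$ and convolve the resulting measures. This gives (\ref{laplace}) with the modified $\Delta$, and with $\sum_j\binom njj!\,(n-j)!=(n+1)!$ in place of $n!$.

Define
$$\sigma_k=\int\varepsilon^k\rho_{kt}\,d\mu(t),\qquad M_k=\int\frac{d\mu(t)}{|q_{k+1}(t)|}\,,$$
except that for $k=0$ we add to $\sigma_0$ the mass $\kappa$ at the origin, and add $\kappa$ to $M_0$. The part of $y^nd\sigma_k$ coming from a point $t$ has the sign $\varepsilon^{k+n(m+1)}$. This proves the positivity assertion.

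To identify the moments, note that $|\partial_vs_t|=|r_{m-1}|$ is bounded for small $v$, uniformly in $t$. So $f$ and all $r_k$ are $O((1+|t|)^{-1})$ for small $v$ and for $u$ near a compact part of $(\alpha,\beta)$. By Cauchy's estimates the same holds for their derivatives. Apply $(-\partial_v)^n$ to (\ref{algebra}), put $v=0$ and integrate against $\mu$. Comparison with (\ref{repmu}) and (\ref{bleistein}) gives, by induction on $n$,
$$G_n=\int(-\partial_v)^nf\big|_{v=0}\,d\mu(t),\qquad a_{nk}=\int(-\partial_v)^nr_k\big|_{v=0}\,d\mu(t),$$
with $\kappa$ added to $G_0$ and $a_{00}$. By (\ref{laplace}), $a_{nk}=\int y^nd\sigma_k$.

As in (\ref{geom}), we now have $|R_{Nk}|\le\lambda^{-N}\int|y|^Nd|\sigma_k|$. This gives (\ref{first}). By (\ref{laplace}) it also gives (\ref{apriori}), and its version for $k=m$, with $M_k$ in place of $B_k$. For even $k$ we have $M_k=a_{0k}$, and for odd $k$ we have $M_k\le M_{k-1}/d$. Hence $M_k\le B_k$.

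It remains to prove (\ref{uniform}) and (\ref{uniformend}). Choose the contour $C$ so that it contains $[u',u'']$, and consider the closed set
$$S=\{s_t(-i\omega):\ t\in\RR\setminus(\alpha,\beta),\ \omega\ge0\}.$$
On $S$ we have $\im p\le0$, with equality only at real points outside $(\alpha,\beta)$. On $C$ we have $\im p\ge0$, with equality only inside $(\alpha,\beta)$. So $S$ and $C$ are disjoint. Their directions at infinity are also separated, because $\arg p\to\pi/2$ at both ends of $C$. Using this and the inequality $|p(s)|\ge|p(t)|$, we find constants $c,c'>0$ with
$$|s-u|\ge c\,(1+|s|)\ge c'(1+|t|),\qquad s=s_t(-i\omega),\quad u\in C .$$
The points $u_j$ lie on $C$. Thus $f$, $r_k$ and $\partial_ur_m$ are $O((1+|t|)^{-1})$ at $v=-i\omega$, uniformly in $\omega\ge0$ and $u\in C$. This justifies the operations below.

Integrating a total derivative and then using (\ref{algebra}), we obtain
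\begin{align*}
\frac\varepsilon{t-u}&=\int_0^\infty e^{-\omega}\Big(f+\frac i\lambda\,\partial_vf\Big)\Big|_{v=-i\omega/\lambda}\,d\omega\\
&=\int_0^\infty e^{-\omega}\Big(\sum_{k=0}^mr_k\,q_k(u)+\frac1{i\lambda}\,\partial_ur_m\Big)\Big|_{v=-i\omega/\lambda}\,d\omega .
\end{align*}
By (\ref{laplace}),
$$A_k=\int\!\!\int_0^\infty e^{-\omega}\,r_k(-i\omega/\lambda)\,d\omega\,d\mu(t),$$
with $\kappa$ added for $k=0$. This formula also extends $A_m$ to a function analytic near $C$ and bounded on $C$. So (\ref{repmu}) becomes
$$e^{i\lambda p}z'=\sum_{k=0}^{m-1}A_k\,e^{i\lambda p}q_k+\frac1{i\lambda}\,\frac d{du}\big(e^{i\lambda p}A_m\big),\qquad u\in C .$$
Integration over $[u',u'']$ gives (\ref{uniformend}). Integration over $C$, together with (\ref{Wu}), gives (\ref{uniform}) with $C$ in place of the real line. Finally, $\int_Ce^{i\lambda p}q_k\,du$ is unchanged when the real segment of $C$ is enlarged. As the segment exhausts $\RR$, the integrals along the two descent paths tend to zero, since $q_k/p'\to0$ at infinity for $k<m$.
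\end{proof}

For two points we obtain an Airy approximation whose error depends only on the leading coefficients and on $\Delta$.

\begin{corollary}
Let $m=2$, and put
$$\phi_0=\frac{\phi(x_1)+\phi(x_2)}2\,,\qquad\frac43\,\zeta^{3/2}=\phi(x_1)-\phi(x_2),\qquad g_j=\sqrt{\frac{2\sqrt\zeta}{|\phi''(x_j)|}}\,,\qquad g=\frac{g_1+g_2}2\,.$$
Then
\begin{align*}
\frac{e^{-i\lambda\phi_0}\,W}{2\pi}={}&g\Big(1+\frac{\theta_1}{\lambda\Delta}\Big)\frac{Ai(-\lambda^{2/3}\zeta)}{\lambda^{1/3}}\\
&-i\Big(\frac{g_2-g_1}{2\sqrt\zeta}+\frac{\theta_2\,g}{(3\Delta)^{1/3}\lambda\Delta}\Big)\frac{Ai'(-\lambda^{2/3}\zeta)}{\lambda^{2/3}}\,.
\end{align*}
For $\zeta=0$, the numbers $g$ and $(g_2-g_1)/(2\sqrt\zeta)$ are read as $z'(u_1)$ and $z''(u_1)$.
\end{corollary}
\begin{proof}
After a translation, $p(u)=\phi_0+u^3/3-\zeta u$ and $g_j=z'(u_j)$. By (\ref{uniform}) the two coefficients are $A_0+\sqrt\zeta A_1$ and $A_1$. The first corresponds to the kernel
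$$r_0+\sqrt\zeta\,r_1=\frac\varepsilon2\Big(\frac1{s+\sqrt\zeta}+\frac1{s-\sqrt\zeta}\Big).$$
Lemma \ref{lemouter} applies to both fractions. As in (\ref{laplace}), the corresponding measure is therefore nonnegative, has mass $g$, and has first absolute moment at most $g/\Delta$. The second coefficient is $a_{01}+\theta M_1/(\lambda\Delta)$, where $a_{01}=(g_2-g_1)/(2\sqrt\zeta)$. On the support of $\mu$ we have $|t|^3/3\ge\Delta$, and so
$$(3\Delta)^{1/3}M_1\le\int\frac{|t|\,d\mu(t)}{t^2-\zeta}\le g .$$
\end{proof}

For $J_\nu(x)$ with $x\ge\nu>0$, the corollary applies with $\lambda=1$, $g_1=g_2$ and $\Delta=2\pi\nu+2\xi$.

\section{Sharper asymptotics}
\label{secsharp}
We return to a simple minimum, and assume that $\Delta<\infty$; otherwise $\phi$ is quadratic and $A=1$. Let $X=\lambda\Delta$. By Stirling's formula $(\frac12)_N\le\sqrt2\,(N/e)^N$. Since $\ln(N/X)\le N/X-1$, the error in (\ref{mainerr}) is at most $\sqrt2\,e^{-X+(N-X)^2/X}$. Taking for $N$ an integer nearest to $X$, we get
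$$A(\lambda)=\sum_{n=0}^{N-1}c_n\Big(\frac i\lambda\Big)^n+2\theta\,e^{-\lambda\Delta},\qquad\lambda\Delta\ge1 .$$
The same coefficients give $A(\lambda)$ to any accuracy, however small $\lambda$ is.

\begin{theorem}
\label{thpade}
Let $\Pi_n(h)$ be the $[n-1/n]$ Pad\'e approximant of the series $\sum c_kh^k$, and let $L_n$ be the Laguerre polynomial. For all $n\ge1$ and $\lambda>0$,
$$A(\lambda)=\Pi_n\Big(\frac i\lambda\Big)+\frac{4\theta}{|L_n(\frac34\,i\lambda\Delta)|^2}\,.$$
For fixed $\lambda\Delta$ the error is $O(\sqrt n\,e^{-\sqrt{6n\lambda\Delta}})$ as $n\to\infty$, uniformly in $\phi$.
\end{theorem}
\begin{proof}
As $\phi$ is not quadratic, $\tau$ is not concentrated at $0$, and $\sigma$ has infinite support. Let $\widetilde\sigma$ be its $n$-point Gauss quadrature measure \cite[Ch.~3]{szego}. It is positive and has the same moments as $\sigma$ up to order $2n-1$. Hence $\Pi_n(h)=\int(1-hy)^{-1}d\widetilde\sigma(y)$.

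Put $Q(y)=L_n(3\Delta y/4)$. Dividing $Q$ by the $n$th orthogonal polynomial of $\sigma$, which vanishes at the nodes, we see that $\int Q^2d\widetilde\sigma\le\int Q^2d\sigma$. By the inequality $|L_n(x)|\le e^{x/2}$, $x\ge0$, and by (\ref{moments}),
$$\int Q^2d\sigma\le\int e^{3\Delta y/4}d\sigma(y)\le\sum_{k=0}^\infty\frac{(\frac12)_k}{k!}\Big(\frac34\Big)^k=2 .$$
The function $\big(1-Q^2(y)/Q^2(-i\lambda)\big)/(1-iy/\lambda)$ is a polynomial in $y$ of degree $2n-1$, so the quadrature integrates it exactly. Therefore
$$A(\lambda)-\Pi_n\Big(\frac i\lambda\Big)=\frac1{Q^2(-i\lambda)}\int\frac{Q^2(y)}{1-iy/\lambda}\,d(\sigma-\widetilde\sigma)(y),$$
and the last integral has modulus at most $4$. The rate follows from Perron's formula \cite[Theorem 8.22.3]{szego}, by which $|L_n(ix)|^2$ is asymptotic to a positive multiple of $n^{-1/2}e^{\sqrt{8nx}}$ for fixed $x>0$.
\end{proof}

We end with a question that we have not been able to settle. Remark \ref{remfail} shows that for a general real polynomial the real stationary points do not suffice in (\ref{envelope}). Does (\ref{envelope}) hold for every real polynomial of degree at least two with simple stationary points, if the sum is taken over all of them, real and complex?

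\begin{thebibliography}{99}

\bibitem{bhno} T. Bennett, C. J. Howls, G. Nemes and A. B. Olde Daalhuis, Globally exact asymptotics for integrals with arbitrary order saddles, SIAM J. Math. Anal. 50 (2018), 2144--2177.

\bibitem{bh} M. V. Berry and C. J. Howls, Hyperasymptotics for integrals with saddles, Proc. Roy. Soc. London A 434 (1991), 657--675.

\bibitem{ble} N. Bleistein, Uniform asymptotic expansions of integrals with many nearby stationary points and algebraic singularities, J. Math. Mech. 17 (1967), 533--559.

\bibitem{boyd} W. G. C. Boyd, Error bounds for the method of steepest descents, Proc. Roy. Soc. London A 440 (1993), 493--518.

\bibitem{cfu} C. Chester, B. Friedman and F. Ursell, An extension of the method of steepest descents, Proc. Cambridge Philos. Soc. 53 (1957), 599--611.

\bibitem{don} W. F. Donoghue, Monotone Matrix Functions and Analytic Continuation, Springer, 1974.

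\bibitem{eps} H. Epstein, New proofs of the existence of the Feigenbaum functions, Comm. Math. Phys. 106 (1986), 395--426.

\bibitem{fsf} A. Fernandez, E. A. Spence and A. S. Fokas, Uniform asymptotics as a stationary point approaches an endpoint, arXiv:1707.07927.

\bibitem{kras} I. Krasikov, Some asymptotics for the Bessel functions with an explicit error term, arXiv preprint, July 2011.

\bibitem{mac} G. R. MacLane, Concerning the uniformization of certain Riemann surfaces allied to the inverse-cosine and inverse-gamma surfaces, Trans. Amer. Math. Soc. 62 (1947), 99--113.

\bibitem{dms} W. de Melo and S. van Strien, One-Dimensional Dynamics, Springer, 1993.

\bibitem{nemes} G. Nemes, The resurgence properties of the large order asymptotics of the Hankel and Bessel functions, arXiv:1309.2209.

\bibitem{odt} A. B. Olde Daalhuis and N. M. Temme, Uniform Airy-type expansions of integrals, SIAM J. Math. Anal. 25 (1994), 304--321.

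\bibitem{olver} F. W. J. Olver, Error bounds for stationary phase approximations, SIAM J. Math. Anal. 5 (1974), 19--29.

\bibitem{nist} F. W. J. Olver, D. W. Lozier, R. F. Boisvert and C. W. Clark (eds.), NIST Handbook of Mathematical Functions, Cambridge University Press, 2010.

\bibitem{ssv} R. L. Schilling, R. Song and Z. Vondra\v{c}ek, Bernstein Functions, 2nd ed., de Gruyter, 2012.

\bibitem{sw} W. Shi and R. Wong, Error bounds for uniform asymptotic expansions -- modified Bessel function of purely imaginary order, Chinese Ann. Math. Ser. B 31 (2010).

\bibitem{szego} G. Szeg\H{o}, Orthogonal Polynomials, 4th ed., Amer. Math. Soc., 1975.

\bibitem{urs} F. Ursell, Integrals with a large parameter. Several nearly coincident saddle-points, Proc. Cambridge Philos. Soc. 72 (1972), 49--65.

\end{thebibliography}

\end{document}
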